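# Prestacks with deformation theory form an ∞-topos, and the Hodge degeneration over any base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moulinos showed that in characteristic zero the Hodge degeneration of a derived scheme is the twofold delooping of its filtered loop space. We prove this over an arbitrary base ring, for every prestack with deformation theory, with no finiteness hypothesis, and for spheres of every dimension. For stacks the loop space must be completed, and we determine exactly when the completion can be omitted. The main new tool is that prestacks with deformation theory form an ∞-topos. We also show that the filtered circle is the universal cogroupoid circle.

## 1. Introduction

### 1.1 Known results

Moulinos [Mo, Theorem 1.1] proved that
$$B^{(2)}\mathcal L^{\bullet,\bullet}_{\rm fil}(X)\simeq X_{\rm Hod}$$
for a derived scheme $X$ over a field of characteristic zero. Here $\mathcal L_{\rm fil}X$ is the filtered loop space of [MRT]. The delooping comes from the Gaitsgory–Rozenblyum equivalence between formal groupoids and formal moduli problems under $X$ [GR, Ch. 5, Theorem 2.3.2]. That equivalence requires $X$ to be locally almost of finite type ("laft").

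The ingredients have since been extended.

- Brantner–Magidson–Nuiten [BMN] classify formal moduli stacks, locally almost of finite presentation, under locally coherent qcqs schemes in any characteristic.
- Sotto [So, §2.1] treats the correspondence with formal groupoids outside characteristic zero, in the laft setting.
- Hekking–Khan–Rydh [HeKR] construct the deformation to the normal bundle as a Weil restriction. They identify the Gaitsgory–Rozenblyum deformation with a formal neighbourhood in it.

### 1.2 Definitions

Fix any animated commutative ring $k$. A *ring* is an animated $k$-algebra, and tensor products are derived. Let $\mathcal P$ be the ∞-topos of *prestacks*, that is, functors from small rings to spaces in a larger universe.

A *nilpotent extension* is a ring map which is surjective on $\pi_0$ with nilpotent kernel. A cospan $A_\bullet=(A_1\to A_0\leftarrow A_2)$ is *admissible* if $A_1\to A_0$ is a nilpotent extension. As in [GR, Mo, BMN], a prestack $X$ *has deformation theory* if

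- **(D1)** $X(A)\simeq\lim_q X(\tau_{\le q}A)$ for every ring $A$;
- **(D2)** $X(\lim A_\bullet)\simeq\lim X(A_\bullet)$ for every admissible cospan.

Let $\mathcal D\subset\mathcal P$ be the full subcategory of these prestacks. Derived Artin stacks, including higher ones, lie in $\mathcal D$ and have cotangent complexes (see [TV], [GR, Ch. 1, §7], [SAG, §17.3]). We impose no finiteness or separation condition on them.

For a nilpotent ideal $I\subset\pi_0A$ write $A_I=\pi_0A/I$. Following [SAG, 18.2.1.1] and [BMN, Appendix B], put
$$X_{\inf}(A)=\operatorname{colim}_I X(A_I).$$
If $X$ commutes with filtered colimits of discrete rings, this is $X_{\rm dR}(A)=X(A_{\rm red})$. A *thickening* is a map $f$ in $\mathcal D$ such that $f_{\inf}$ is an equivalence. Let $\mathcal T_X\subset\mathcal D_{X/}$ be the full subcategory of thickenings. The *completion* of $Y$ along $X\to Y$ is $Y\times_{Y_{\inf}}X_{\inf}$.

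Let $\mathcal C$ be an ∞-category with pullbacks and an initial object $X$. An *$m$-groupoid* in $\mathcal C$ is a functor $G:(\Delta^{\rm op})^m\to\mathcal C$ which is a groupoid object in each variable and satisfies $G_{\mathbf a}\simeq X$ whenever some $a_i=0$. These form an ∞-category $\mathrm{Gpd}^m(\mathcal C)$. The *iterated nerve* $N^m:\mathcal C\to\mathrm{Gpd}^m(\mathcal C)$ is defined inductively: $N^0Y=Y$, and $(N^{m+1}Y)_{\mathbf a,\bullet}$ is the Čech nerve of $X\to(N^mY)_{\mathbf a}$.

A *formal $m$-groupoid on $X$* is an $m$-groupoid in $\mathcal T_X$. We write $B^m$ for the colimit in $\mathcal D$ over $(\Delta^{\rm op})^m$.

Let $\Theta=\mathbb A^1/\mathbb G_m$, let $\mathcal Q=B\mathbb G_m\subset\Theta$, and put $X_\Theta=X\times\Theta$. A point of $\Theta(A)$ is a map $t:\ell\to A$ from a line bundle. The fibre of $\mathcal Q$ over it is $\operatorname{Spec}A/t$, where $A/t=\operatorname{cofib}(t)$. For $K\to\Theta$, let $X^K\to\Theta$ be the relative mapping prestack:
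$$X^K(A,t)=\operatorname{Map}(K_A,X),\qquad K_A=K\times_\Theta\operatorname{Spec}A.$$
Let $\widehat{X^K}$ be its completion along the constant maps $X_\Theta\to X^K$.

Fix $n\ge0$. Following [Mo, §5], there are two models of the filtered $n$-sphere with its cogroupoid structure:

- $\Sigma^\bullet$, the $(n+1)$-fold iterated conerve of $\mathcal Q\to\Theta$ in prestacks;
- $S^\bullet$, the relative affinization of $\Sigma^\bullet$, recalled in §6.

For $n=1$, the object $X^{S^\bullet}$ is Moulinos's $\mathcal L_{\rm fil}^{\bullet,\bullet}(X)$. Finally, put
$$X_{\rm Hod}=\widehat{X^{\mathcal Q}}.$$
We check in §6 that this agrees with the definition in [Mo].

### 1.3 Results

**Theorem A.** *The inclusion $\mathcal D\subset\mathcal P$ has an accessible left exact left adjoint. Hence $\mathcal D$ is an ∞-topos.*

**Theorem B.** *For every $X\in\mathcal D$ and $m\ge1$, the functors $N^m$ and $B^m$ are inverse equivalences between thickenings of $X$ and formal $m$-groupoids on $X$.*

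**Theorem C (main theorem).** *Let $k$ be any animated ring, $X\in\mathcal D$ and $n\ge0$.*

1. *$\widehat{X^{\Sigma^\bullet}}$ is a formal $(n+1)$-groupoid on $X_\Theta$, and there is a natural equivalence over $\Theta$*
$$B^{n+1}\,\widehat{X^{\Sigma^\bullet}}\simeq X_{\rm Hod}.$$
*Moreover, $X_{\rm Hod}$ is the unique thickening of $X_\Theta$ with this iterated nerve.*
2. *One has $X_{\rm Hod}(A,t)=\operatorname{colim}_I X\big(A/t\times_{A_I/t}A_I\big)$. The fibre at $t=1$ is $X_{\inf}$. The fibre at $t=0$ is the Dolbeault stack $B\widehat{TX}$.*
3. *If $X$ is a derived Artin stack, then $\widehat{X^{S^\bullet}}\simeq\widehat{X^{\Sigma^\bullet}}$. If $X$ is a derived scheme and $n\ge1$, then $X^{S^\bullet}$ is already complete, so $B^{n+1}X^{S^\bullet}\simeq X_{\rm Hod}$.*
4. *Let $X$ be a derived Artin stack and $n\ge1$. The natural map $X_{\rm Hod}\to B^{n+1}X^{\Sigma^\bullet}$ is an equivalence if and only if $X(A)$ is $(n-1)$-truncated for every discrete $A$. For $n=1$ this says that $X$ is a derived algebraic space.*

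Moulinos's theorem is the case of (3) in which $n=1$, $k$ is a field of characteristic zero, and $X$ is a laft scheme.

There is also a converse. Let $\mathrm{DAlg}_A$ be the ∞-category of derived commutative $A$-algebras, not necessarily connective [Ra, §4]. A *cogroupoid $n$-sphere over $A$* is an object $E\in\mathrm{Gpd}^{n+1}(\mathrm{DAlg}_A)$ such that $\operatorname{cofib}(A\to E_{1,\dots,1})[n]$ is a line bundle.

**Theorem D.** *The map $t\mapsto\Gamma(\Sigma_A^\bullet,\mathcal O)$ is an equivalence from $\Theta(A)$ to the space of cogroupoid $n$-spheres over $A$.*

Thus over a field there are exactly two cogroupoid circles up to equivalence. They produce $X_{\inf}$ and the Dolbeault stack, and the Hodge degeneration comes from the universal family.

**What is new.** To my knowledge, Theorems A, C(4) and D are new even in characteristic zero. Theorem B removes all finiteness hypotheses from the known correspondences. For laft $X$, part C(1) could presumably also be extracted from [So] and [HeKR]. The general case rests on Theorem A, whose proof uses neither Koszul duality nor ind-coherent sheaves. The key step is Lemma 2.3.

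## 2. Proof of Theorem A

We begin with three elementary remarks.

First, the limit $A$ of an admissible cospan is computed in $k$-modules. Admissible cospans and their limits are therefore preserved by base change.

Second, $A\to A_2$ is a nilpotent extension. Its fibre $J=\operatorname{fib}(A_1\to A_0)$ is a connective $A_1$-module, and $\mathfrak n=\ker(\pi_0A\to\pi_0A_2)$ is a quotient of $\pi_0J$. Some power $\mathfrak n^r$ maps to zero in $\pi_0A_1$. This power kills $\pi_0J$, so $\mathfrak n^{r+1}=0$.

Third, (D1) implies:

- **(D1′)** If $C$ maps to a tower $(C^{(q)})$ and the connectivity of $\operatorname{cofib}(C\to C^{(q)})$ tends to infinity, then $X(C)\simeq\lim_qX(C^{(q)})$.

To see this, exchange the two limits in $\lim_q\lim_rX(\tau_{\le r}C^{(q)})$.

The objects of $\mathcal D$ are the local objects for the maps

- (a) $\operatorname{colim}_q\operatorname{Spec}\tau_{\le q}A\to\operatorname{Spec}A$;
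- (b) $\operatorname{Spec}A_1\sqcup_{\operatorname{Spec}A_0}\operatorname{Spec}A_2\to\operatorname{Spec}(\lim A_\bullet)$, for $A_\bullet$ admissible.

So there is an accessible localization $L:\mathcal P\to\mathcal D$. The maps it inverts form the strongly saturated class generated by (a) and (b) [HTT, 5.5.4.15].

Let $F$ be any prestack. An object $P\in\mathcal P_{/F}$ is the same as a functor on the ∞-category of pairs $(A,x\in F(A))$. Each such pair gives a functor $P_A$ on $A$-algebras. Let $\mathcal D(F)\subset\mathcal P_{/F}$ consist of those $P$ for which every $P_A$ satisfies (D1) and (D2). If $F\in\mathcal D$, then $\mathcal D(F)=\mathcal D_{/F}$.

The assignment $F\mapsto\mathcal D(F)$ takes colimits to limits. Indeed, $F\mapsto\mathcal P_{/F}$ does so, and every point of a colimit of prestacks lifts to one of its terms.

**Lemma 2.1.** *For any $g:G\to F$, the right adjoint $g_*$ of pullback sends $\mathcal D(G)$ into $\mathcal D(F)$.*

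*Proof.* Since $g_*$ commutes with base change, we may assume $F=\operatorname{Spec}A$. Then
$$(g_*P)(C)=\lim_{\operatorname{Spec}B\to G}P_B(B\otimes_AC).$$
As a functor of $C$, each term satisfies (D2) by the first remark and (D1) by (D1′). Both conditions pass to limits. ∎

**Lemma 2.2.** *Pullback along a map of type (a) is an equivalence on $\mathcal D(-)$.*

*Proof.* Condition (D1) says that $P$ is right Kan extended from the pairs $(A,x)$ with $A$ truncated. Given (D1), it suffices to check (D2) on squares of truncated rings: apply (D1′) to the tower with terms $\tau_{\le q}C_1\times_{\tau_{\le q}C_0}\tau_{\le q}C_2$. So $\mathcal D(F)$ depends only on the restriction of $F$ to truncated rings. A map of type (a) is an equivalence on truncated rings. ∎

Now fix an admissible cospan $A_\bullet$ with limit $A$. Let $u:F\to\operatorname{Spec}A$ be the corresponding map (b), and let $P\in\mathcal D(F)$. The terms of a cospan $C_\bullet$ under $A_\bullet$ carry compatible points of $F$, so we can define
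$$\Phi(C_\bullet)=P(C_1)\times_{P(C_0)}P(C_2).$$

**Lemma 2.3.** *Let $C_\bullet\to D_\bullet$ be a map of admissible cospans under $A_\bullet$ which induces an equivalence on limits. Then $\Phi(C_\bullet)\to\Phi(D_\bullet)$ is an equivalence.*

*Proof.* We move $D_\bullet$ towards $C_\bullet$ by modifying its two legs alternately. For $\{i,j\}=\{1,2\}$, define a factorization $C_\bullet\to E_\bullet\to D_\bullet$ by
$$E_i=D_i,\qquad E_0=D_i\otimes_{C_i}C_0,\qquad E_j=D_j\times_{D_0}E_0,$$
and write $T_iD=E_\bullet$.

*The cospan $T_iD$ is admissible, and $E_j$ is a pullback along a nilpotent extension.* If $i=2$, then $E_1\to E_0$ is a pullback of the nilpotent extension $D_1\to D_0$, which gives both claims. If $i=1$, then $E_1\to E_0$ is a base change of $C_1\to C_0$, so it is a nilpotent extension. The composite $D_1=E_1\to E_0\to D_0$ is one too, and hence so is $E_0\to D_0$.

*Neither the limit nor $\Phi$ changes.* By construction $\lim E_\bullet\simeq\lim D_\bullet$. Condition (D2) for $P_{A_j}$ gives $P(E_j)\simeq P(D_j)\times_{P(D_0)}P(E_0)$. Therefore $\Phi(T_iD)\simeq\Phi(D)$. In particular the construction can be iterated.

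*Connectivity improves.* Put $K_r(D)=\operatorname{cofib}(C_r\to D_r)$, a connective module. Since $C_\bullet\to E_\bullet$ is an equivalence on limits, the map $K_1(E)\oplus K_2(E)\to K_0(E)$ is an equivalence. Hence
$$K_i(T_iD)=K_i(D),\qquad K_0(T_iD)=K_i(D)\otimes_{C_i}C_0,$$
$$K_j(T_iD)\simeq K_i(D)\otimes_{C_i}\operatorname{cofib}(C_i\to C_0).$$
The module $\operatorname{cofib}(C_2\to C_0)$ is connective. The module $\operatorname{cofib}(C_1\to C_0)$ is $1$-connective, because $C_1\to C_0$ is surjective on $\pi_0$. So if $K_1(D)$ is $q$-connective, then $K_2(T_1D)$ is $(q+1)$-connective, and then all three modules $K_r(T_2T_1D)$ are $(q+1)$-connective.

Set $D^{(q)}=(T_2T_1)^qD$. Each $K_r(D^{(q)})$ is $q$-connective. By (D1′),
$$\Phi(C_\bullet)\simeq\lim_q\Phi(D^{(q)})\simeq\Phi(D_\bullet).\qquad∎$$

The next statement is a nonlinear analogue of Milnor patching for connective modules [SAG, §16.2].

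**Proposition 2.4.** *The functor $u^*:\mathcal D(\operatorname{Spec}A)\to\mathcal D(F)$ is an equivalence.*

*Proof.* By Lemma 2.1 it has the right adjoint $u_*$, given by $(u_*P)(C)=\Phi(C\otimes_AA_\bullet)$. The unit is an equivalence by (D2).

We check the counit at a point $\operatorname{Spec}C\to F$. This point factors through $\operatorname{Spec}A_i$ for $i=1$ or $2$. Let $j$ be the other index. Define an admissible cospan by $D_i=C$ and $D_0=D_j=C\otimes_{A_i}A_0$, with $D_j\to D_0$ the identity. Then $\Phi(D_\bullet)=P(C)$.

The counit is the composite $\Phi(C\otimes_AA_\bullet)\to P(C\otimes_AA_i)\to P(C)$. This is $\Phi$ applied to the natural map $C\otimes_AA_\bullet\to D_\bullet$. That is a map of cospans of $C$-algebras, and both have limit $C$. Lemma 2.3 applies. ∎

*Proof of Theorem A.* The remaining argument is a form of a known criterion: a modality is left exact when its universe of local objects is local [RSS, §3].

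Consider the maps $f$ in $\mathcal P$ for which $f^*$ is an equivalence on $\mathcal D(-)$. They form a strongly saturated class, because $\mathcal D(-)$ takes colimits to limits. By Lemma 2.2 and Proposition 2.4, this class contains every $L$-equivalence.

Let $f:F\to F'$ be an $L$-equivalence, let $g:G'\to F'$ be any map, and let $Z\in\mathcal D$. By Lemma 2.1, $H=g_*(Z\times G')$ lies in $\mathcal D(F')$. Since $f^*$ is fully faithful on $\mathcal D(F')$,
$$\operatorname{Map}(G',Z)=\operatorname{Map}_{F'}(F',H)\simeq\operatorname{Map}_F(F,f^*H)=\operatorname{Map}(F\times_{F'}G',Z).$$
So $L$-equivalences are stable under base change. By [HTT, 6.2.1.1], this is equivalent to left exactness of $L$. ∎

## 3. Proof of Theorem B

The functor $(-)_{\inf}$ is the localization of $\mathcal P$ onto the prestacks which invert nilpotent extensions. By its formula it preserves colimits and finite limits. Its local objects lie in $\mathcal D$, by the second remark of §2, so it inverts $L$-equivalences. Consequently:

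$$(-)_{\inf}:\mathcal D\to\mathcal P\ \text{ preserves colimits and finite limits.}\tag{3.1}$$

In particular $\mathcal T_X$ is closed under pullbacks in $\mathcal D_{X/}$. Completion is a functor $\mathcal D_{X/}\to\mathcal T_X$ which preserves pullbacks and fixes thickenings.

We use the standard dévissage into square-zero extensions.

**(SZ)** If $A$ is truncated and $I\subset\pi_0A$ is nilpotent, then $A\to A_I$ is a finite composite of maps $C'\to C$ of rings over $A_I$ of the form
$$C'=C\times_{A_I\oplus M[j]}A_I,$$
with $M$ a discrete $A_I$-module and $j\ge1$.

One obtains this by refining the Postnikov tower of $A$, filtering each $\pi_qA$ by powers of $I$.

**Lemma 3.1.** *Every thickening $f:X\to Y$ is an effective epimorphism in $\mathcal D$.*

*Proof.* Let $U\to Y$ be the image of $f$ in the ∞-topos $\mathcal D$. It is also a monomorphism in $\mathcal P$. We must show that every $y\in Y(A)$ lies in $U(A)$. By (D1) we may assume $A$ is truncated.

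Since $f_{\inf}$ is an equivalence, the image of $y$ lies in $U(A_I)$ for some $I$. In a step of (SZ), suppose the image of $y$ lies in $U(C)$. Then it lies in $U(C')$, by (D2) for $U$ and $Y$. Induction gives $y\in U(A)$. ∎

*Proof of Theorem B.* In an ∞-topos, Čech nerve and realization are inverse equivalences between effective epimorphisms and groupoid objects [HTT, 6.1.0.6 and §6.2.3]. Thickenings are effective epimorphisms by Lemma 3.1. By (3.1), the nerve of a thickening is a formal groupoid, and the realization of a formal groupoid is a thickening. This proves $\mathcal T_X\simeq\mathrm{Gpd}^1(\mathcal T_X)$.

Pullbacks in $\mathrm{Gpd}^1(\mathcal C)$ are computed levelwise, and its initial object is the constant one. Hence
$$\mathrm{Gpd}^{m+1}(\mathcal C)=\mathrm{Gpd}^m(\mathrm{Gpd}^1(\mathcal C)),\qquad N^{m+1}=\mathrm{Gpd}^m(N^1)\circ N^m.\tag{3.2}$$
By induction $N^m$ is an equivalence for $\mathcal C=\mathcal T_X$. Its inverse takes the colimit in one variable at a time, so it is $B^m$. ∎

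**Corollary 3.2.** *The thickenings are the ∞-connective maps of $\mathcal D$, and $X_{\inf}$ is the hypercompletion of $X$.*

*Proof.* The iterated diagonals of a thickening are thickenings, so thickenings are ∞-connective by Lemma 3.1. The converse follows from (3.1), because $\mathcal P$ is hypercomplete. Finally, $X\to X_{\inf}$ is a thickening whose target is local for all thickenings. ∎

## 4. Proof of Theorem C(1) and C(2)

Put $m=n+1$. Since $\Theta\in\mathcal D$, Lemma 2.1 shows that $X^K\in\mathcal D$ for every $K\to\Theta$.

*Part (1).* The functor $K\mapsto X^K$ takes pushouts to pullbacks and takes $\Theta$ to $X_\Theta$. So it takes iterated conerves to iterated nerves:
$$X^{\Sigma^\bullet}=N^m(X^{\mathcal Q})\quad\text{in }\mathcal D_{X_\Theta/}.\tag{4.1}$$
Completion preserves pullbacks and the initial object, so $\widehat{X^{\Sigma^\bullet}}=N^m(X_{\rm Hod})$. Theorem B now gives both the equivalence and the uniqueness. The equivalence is induced by the augmentation of the nerve, so it is natural in $X$ and lies over $\Theta$.

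*Part (2).* Filtered colimits of spaces commute with pullbacks. So for any $K\to\Theta$,
$$\widehat{X^K}(A,t)=\operatorname{colim}_I\ \operatorname{Map}(K_A,X)\times_{\operatorname{Map}(K_{A_I},X)}X(A_I).\tag{4.2}$$
For $K=\mathcal Q$ the terms are $X(A/t)\times_{X(A_I/t)}X(A_I)$. The map $A/t\to A_I/t$ is a nilpotent extension, so (D2) gives the stated formula. At $t=1$ both quotients vanish, and the formula becomes $X_{\inf}(A)$.

At $t=0$ we have $A/t=A\oplus\ell[1]$. By (D2), the Čech nerve of $X(A)\to X(A\oplus\ell[1])$ is $X(A\oplus\ell^{\oplus\bullet})$. This is the bar construction of the additive group $TX$ over $X$, with $\ell$ recording the scaling action of $\mathbb G_m$. By (4.2), completion commutes with passage to the fibre. So Theorem B identifies the fibre of $X_{\rm Hod}$ with $B\widehat{TX}$. ∎

Part (1) is a universal property against all of $\mathcal D$. For example, for every derived Artin stack $Z$,
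$$\operatorname{Map}(X_{\rm Hod},Z)\simeq\lim_{\mathbf a}\operatorname{Map}\big(\widehat{X^{\Sigma^{\mathbf a}}},Z\big).$$

## 5. Proof of Theorem C(4)

Let $J_{\mathbf a}$ be the join of the finite sets $\{0,\dots,a_i\}$ for $1\le i\le m$. It is a wedge of $a_1\cdots a_m$ spheres of dimension $n$. The conerve of a map $J\to *$ is $J*\{0,\dots,a\}$ in degree $a$. By induction, the iterated nerve of a map $h:U\to V$ and the iterated conerve of $\mathcal Q\to\Theta$ are therefore
$$(N^mh)_{\mathbf a}=U^{J_{\mathbf a}}\times_{V^{J_{\mathbf a}}}V,\qquad \Sigma^{\mathbf a}=\mathcal Q\sqcup_{\mathcal Q\times J_{\mathbf a}}(\Theta\times J_{\mathbf a}).\tag{5.1}$$

For the rest of this section assume $n\ge1$, and let $f:X_\Theta\to X^{\mathcal Q}$ be the natural map.

**Lemma 5.1.** *The map $X_{\rm Hod}\to B^mX^{\Sigma^\bullet}$ is an equivalence if and only if $f_{\inf}$ is $(n-1)$-truncated.*

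*Proof.* Factor a map of spaces $h$ as $U\to V'\to V$, where the first map is $n$-connective and the second is $(n-1)$-truncated. By (5.1), $N^mh=N^m(U\to V')$.

If $U\to W$ is $c$-connective, the diagonal $U\to U\times_W\cdots\times_WU$ is $(c-1)$-connective. So $U\to N^r(U\to V')_{\mathbf a}$ is surjective on $\pi_0$ for $r\le n$. Realizing one variable at a time gives $|N^mh|=V'$. Thus $U\to|N^mh|$ is an equivalence exactly when $h$ is $(n-1)$-truncated, and in that case $N^mh$ is constant.

Apply this objectwise to $f_{\inf}$, using (3.1) and (4.1). If the map in the lemma is an equivalence, then $B^mX^{\Sigma^\bullet}$ is a thickening of $X_\Theta$, so $f_{\inf}$ is $(n-1)$-truncated. Conversely, if $f_{\inf}$ is $(n-1)$-truncated, then $(X^{\Sigma^\bullet})_{\inf}$ is constant. So $X^{\Sigma^\bullet}$ equals its completion, and C(1) applies. ∎

For $x\in X(R)$ and a connective $R$-module $M$, let $T_x(M)$ be the fibre of $X(R\oplus M)\to X(R)$ over $x$. By (D2), $T_x(M)=\Omega T_x(M[1])$.

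*Sufficiency.* Suppose $X$ is $(n-1)$-truncated on discrete rings, and let $A$ be discrete. Then $A/t$ is a square-zero extension of $R=\pi_0(A/t)$ by $M[1]$, where $M=\pi_1(A/t)$.

Each nonempty fibre of $X(A/t)\to X(R)$ is equivalent to $\Omega T_x(M[2])=T_x(M[1])$. This is a loop space, and its own loop space $T_x(M)$ is $(n-1)$-truncated. So it is $n$-truncated, and hence $X(A/t)$ is $n$-truncated. It follows that $X(A)\to X(A/t)$ is $(n-1)$-truncated. Passing to filtered colimits, $f_{\inf}$ is $(n-1)$-truncated.

*Necessity.* Suppose $f_{\inf}$ is $(n-1)$-truncated. On a field $\kappa$ it agrees with $f$. Taking $t=1$ shows that $X(\kappa)$ is $(n-1)$-truncated. Taking $t=0$ shows the same for each $T_x(\kappa)$, since this is a fibre of $X(\kappa)\to X(\kappa\oplus\kappa[1])$.

As $X$ is Artin, its classical truncation $X^{\rm cl}$ is $r$-truncated for some $r$. Suppose $r\ge n$. For $A$ discrete and $x\in X(A)$, consider $G=\Omega_x^rX^{\rm cl}$, formed in classical stacks. It is a $0$-truncated Artin stack, hence a group algebraic space over $A$. It is locally of finite type, because diagonals of Artin stacks are.

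For every map from $A$ to a field $\kappa$, we have $G(\kappa)=\pi_r(X(\kappa),x)=1$ and $\operatorname{Lie}G_\kappa=\pi_rT_x(\kappa)=0$. So $G$ is unramified, and its identity section is a surjective open immersion. Thus $G$ is trivial, and $X^{\rm cl}$ is $(r-1)$-truncated. Descending induction finishes the proof. ∎

## 6. Proof of Theorem C(3)

We form the affinization $\Sigma^\bullet\to S^\bullet$ of [Mo, §5] over $\mathbb Z$. We left Kan extend it from discrete rings and base change to $k$. Sheafification plays no role, because the targets $X$ in this section are sheaves.

Fix $\mathbf a$, and write $\Sigma=\Sigma^{\mathbf a}$ and $S=S^{\mathbf a}$. We use only the following description, which is the definition of affinization [To, §§2.2–2.3]. Over $R=\mathbb Z[t]$,
$$S_R=|\operatorname{Spec}B^\bullet|,$$
where $B^\bullet$ is a cofibrant cosimplicial $R$-algebra and $\operatorname{Tot}B^\bullet\to\Gamma(\Sigma_R,\mathcal O)$ is an equivalence.

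For an $A$-module $M$, put $\Gamma(K_A,M)=\lim_{\operatorname{Spec}C\to K_A}C\otimes_AM$. By (5.1),
$$\Gamma(\Sigma_A,M)\simeq M\oplus(\ell\otimes_AM)^{\oplus a_1\cdots a_m}[-n].\tag{6.1}$$

**Lemma 6.1.** *If $A$ and $M$ are discrete, then $\Gamma(S_A,M)\to\Gamma(\Sigma_A,M)$ is an equivalence.*

*Proof.* Using a finite Zariski Čech resolution of $M$, we may assume $\ell$ is trivial. Then $A$ is an $R$-algebra, and the map is
$$\operatorname{Tot}(B^\bullet\otimes_RM)\to(\operatorname{Tot}B^\bullet)\otimes_RM.$$
This is an equivalence for perfect $R$-modules, hence for finitely generated ones, since $R$ is regular. As $R$ has global dimension $2$, the terms $B^q\otimes_RM$ are uniformly truncated. So both sides commute with filtered colimits of discrete $R$-modules. ∎

*Artin stacks.* Fix $(A,t)$, a nilpotent ideal $I$, and $x\in X(A_I)$. For an $A$-algebra $C$ over $A_I$, let $F_K(C)$ be the fibre of
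$$\operatorname{Map}(K_C,X)\to\operatorname{Map}(K_{A_I},X)$$
over the constant map $x$. By (4.2), it suffices to show that $F_S(A)\to F_\Sigma(A)$ is an equivalence.

Both functors satisfy (D1) and (D2) by Lemma 2.1, and both are contractible on $A_I$. By (D1) and (SZ), it suffices to compare them on the trivial square-zero extensions $A_I\oplus M[j]$ with $M$ discrete. The defining property of the cotangent complex gives
$$F_K(A_I\oplus M[j])=\operatorname{Map}_{A_I}\big(x^*\mathbb L_X,\ \Gamma(K_{A_I},M)[j]\big).$$
Lemma 6.1 now shows that $\widehat{X^S}\to\widehat{X^\Sigma}$ is an equivalence. This map is natural in $\mathbf a$.

*Schemes.* Let $n\ge1$. We show that $X_\Theta\to X^S$ is an equivalence on discrete rings $A$, so that it is a thickening.

For $X=\mathbb A^1$, Lemma 6.1 and (6.1) give $\operatorname{Map}(S_A,\mathbb A^1)=\Omega^\infty\Gamma(S_A,A)=A$. Affine schemes are generated by $\mathbb A^1$ under limits, so the claim holds for affine $X$.

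In general, a vertex of $J_{\mathbf a}$ gives a section $\sigma$ of $S\to\Theta$. Over a field $\kappa$, the pointed affine stack $S_\kappa$ has $H^0(S_\kappa,\mathcal O)=\kappa$, by Lemma 6.1 and (6.1). Such an affine stack is connected for the fpqc topology [To, Théorème 2.4.5]. So every $\kappa$-point of $S_\kappa$ becomes isomorphic to $\sigma$ over some nonzero $\kappa$-algebra.

Whether a map factors through an open $U\subset X$ can be tested on field-valued points. Hence $\varphi:S_A\to X$ factors through $U$ if and only if $\varphi\sigma$ does. In other words, the preimage of $U_\Theta$ under $\sigma^*:X^S\to X_\Theta$ is $U^S$.

Now $\sigma^*$ is a map of Zariski sheaves and a retraction of $X_\Theta\to X^S$. Covering $X$ by affine opens shows that it is an equivalence on discrete rings. ∎

**Agreement with [Mo].** There, $X_{\rm Hod}$ is the Gaitsgory–Rozenblyum quotient of the groupoid $\widehat{X^{S^\bullet}}$ for $n=0$. The map from $X_\Theta$ to that quotient is a nil-isomorphism of laft objects of $\mathcal D$, hence a thickening, and its Čech nerve is this groupoid. By C(3) and the uniqueness in C(1), the quotient is our $X_{\rm Hod}$.

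## 7. Proof of Theorem D

The forgetful functor $\mathrm{DAlg}_A\to\mathrm{Mod}_A$ is conservative and preserves limits and sifted colimits. The connective objects of $\mathrm{DAlg}_A$ are the animated $A$-algebras [Ra, §4].

In the stable ∞-category $\mathrm{Mod}_A$, Čech nerve and realization are inverse equivalences between arrows and groupoid objects. By conservativity the same holds in $\mathrm{DAlg}_A$. By (3.2), it follows that
$$N^m:\mathrm{DAlg}_A\to\mathrm{Gpd}^m(\mathrm{DAlg}_A)$$
is an equivalence.

For an $A$-algebra $C$ we have $\operatorname{cofib}(A\to A\times_CA)\simeq\operatorname{cofib}(A\to C)[-1]$. Iterating gives
$$\operatorname{cofib}\big(A\to(N^mC)_{1,\dots,1}\big)[n]\simeq\operatorname{fib}(A\to C).$$
So cogroupoid $n$-spheres correspond to $A$-algebras $C$ for which $\ell=\operatorname{fib}(A\to C)$ is a line bundle.

Such a $C$ is connective. Locally $\ell\simeq A$, and the map $\ell\to A$ is an element $t$ with a given nullhomotopy in $C$. This yields a ring map $A/t\to C$, which is an equivalence on underlying modules. Hence these $C$ are exactly the virtual Cartier divisors on $\operatorname{Spec}A$.

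By [KR, Proposition 3.2.6], the map $t\mapsto A/t$ identifies $\Theta(A)$ with the space of virtual Cartier divisors. Finally, $N^m(A/t)=\Gamma(\Sigma_A^\bullet,\mathcal O)$, because $\Gamma$ takes conerves to nerves. ∎

## 8. Why the statement takes this form

**The colimit cannot be taken in stacks.** For a scheme $X$ and $n\ge1$, §6 shows that $X^{S^\bullet}$ is constant on discrete rings. Its colimit in prestacks or étale stacks therefore has the same classical truncation as $X_\Theta$. This differs from $X_{\rm Hod}$ already for $X=\mathbb A^1$.

**Without finiteness, $X_{\inf}$ cannot be replaced by $X(A_{\rm red})$.** Take $X=\operatorname{Spec}\mathbb Q[x_1,x_2,\dots]$ and $A=\mathbb Q[x_1,x_2,\dots]/(x_i^{i+1})_{i\ge1}$. The tautological point and the origin agree in $X(A_{\rm red})$. They differ in $X_{\inf}(A)$, because the ideal $(x_1,x_2,\dots)$ is not nilpotent. So the natural map from $B^2\mathcal LX=X_{\inf}$ to Simpson's $X_{\rm dR}$ is not an equivalence.

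**In characteristic $p$, the loop space sees the infinitesimal stack and not the crystalline one.** The crystalline de Rham stack of $X=\mathbb A^1_{\mathbb F_p}$ is $\mathbb G_a/\mathbb G_a^\sharp$, where $\mathbb G_a^\sharp$ is the spectrum of the divided power algebra $\mathbb F_p\langle x\rangle$. The $(1,1)$-term of the double nerve of $X\to\mathbb G_a/\mathbb G_a^\sharp$ is
$$X\times\operatorname{Spec}\big(\mathbb F_p\otimes_{\mathbb F_p\langle x\rangle}\mathbb F_p\big).$$
Its sheaf $\pi_1\mathcal O$ has infinite rank, whereas $\pi_1\mathcal O_{\mathcal LX}=\Omega^1_X$ has rank one.

## References

- [BMN] L. Brantner, K. Magidson, J. Nuiten, *Formal integration of derived foliations*, arXiv:2502.05257.
- [GR] D. Gaitsgory, N. Rozenblyum, *A study in derived algebraic geometry, Vol. II*, AMS, 2017.
- [HeKR] J. Hekking, A. A. Khan, D. Rydh, *Deformation to the normal bundle and blow-ups via derived Weil restrictions*, arXiv:2511.19412.
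- [HTT] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.
- [KR] A. A. Khan, D. Rydh, *Virtual Cartier divisors and blow-ups*, arXiv:1802.05702.
- [Mo] T. Moulinos, *Cogroupoid structures on the circle and the Hodge degeneration*, arXiv:2203.11806.
- [MRT] T. Moulinos, M. Robalo, B. Toën, *A universal HKR theorem*, arXiv:1906.00118.
- [Ra] A. Raksit, *Hochschild homology and the derived de Rham complex revisited*, arXiv:2007.02576.
- [RSS] E. Rijke, M. Shulman, B. Spitters, *Modalities in homotopy type theory*, Log. Methods Comput. Sci. 16 (2020).
- [SAG] J. Lurie, *Spectral algebraic geometry*, 2018 version.
- [So] N. Sotto, *Equivariant deformation theory and deformations of homogeneous varieties*, arXiv:2610.25590.
- [To] B. Toën, *Champs affines*, Selecta Math. 12 (2006).
- [TV] B. Toën, G. Vezzosi, *Homotopical algebraic geometry II*, Mem. Amer. Math. Soc. 193 (2008).
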